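\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CE}{\mathbb{E}}
\newcommand{\Ce}{\mathcal{E}}
\newcommand{\CV}{\mathbb{V}}
\newcommand{\CR}{\mathbb{R}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\umu}{\overline{\mu}}
\newcommand{\lmu}{\underline{\mu}}

\title{A short proof of the strong laws of large numbers\\ for sub-linear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deduce all three of Chen's strong laws of large numbers for sub-linear
expectations from one maximal inequality. The inequality is proved by a short
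induction which is the same for the upper and the lower capacity. For the upper
capacity it confines the cluster points of the empirical averages to the
interval of means. For the lower capacity it shows that each point of this
interval is their limit with upper capacity one. No truncation, subsequence,
weak law, martingale convergence theorem or Borel--Cantelli lemma is needed.
\end{abstract}

\noindent\textbf{Keywords}\quad capacity, sub-linear expectation, strong law of
large numbers, maximal inequality

\noindent\textbf{MSC}\quad 60F15, 60G50

\section{Introduction}

Kolmogorov's strong law identifies the limit of the averages of independent and
identically distributed (IID) random variables with their mean. When the
probability is uncertain there is an interval of means, and one asks how the
averages behave relative to it. Marinacci \cite{Mar} and Maccheroni and
Marinacci \cite{MM} gave answers in terms of Choquet integrals. Chen \cite{Chen}
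gave a sharper one for variables that are IID in the sense of Peng \cite{Peng}.

To describe it, take a nonempty set $\CP$ of probability measures and put
\begin{equation}\label{priors}
\CE[\xi]:=\sup_{P\in\CP}E_P[\xi],\qquad
\CV(A):=\sup_{P\in\CP}P(A),\qquad v(A):=\inf_{P\in\CP}P(A).
\end{equation}
Let $S_n$ be the partial sums of an IID sequence $\{X_i\}$ with a finite moment
of order $1+\alpha$, and let $\umu=\CE[X_1]$, $\lmu=-\CE[-X_1]$. Chen's first
law is
\[
v\Big(\lmu\le\liminf_{n\to\infty}S_n/n\le\limsup_{n\to\infty}S_n/n\le\umu\Big)=1 .
\]
The other two assume that $\CV$ is upper continuous. The second says that each
of the two outer inequalities is an equality with $\CV$-capacity one. The third
says that each $b\in[\lmu,\umu]$ is a cluster point of $S_n/n$ with
$\CV$-capacity one.

In \cite{Chen} the first law is quoted from Chen, Wu and Li \cite{CWL}, who use
truncation and exponential moments. The other two are derived from the first,
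from one half of the weak law, and from a second Borel--Cantelli lemma applied
to blocks ending at the times $k^k$. Other proofs have appeared since, several
under weaker assumptions on moments or independence. Zhang \cite{Z16} uses
Rosenthal inequalities. For the first law, Guo and Li \cite{GL} work with
conditional expectations under each $P\in\CP$, and Kozlov \cite{Koz} adapts
Etemadi's truncation for nonnegative variables. Song \cite{Song} obtains the
first law from a rate of convergence in the weak law, geometric subsequences and
interpolation. For weakly compact $\CP$ he also constructs a measure in $\CP$
under which $S_n/n\to b$. Zhang \cite{Z21,Z23} proves related results under
regularity assumptions, using product measures on $\CR^{\mathbb N}$.

The observation of this paper is that the second and third laws need no
separate proof. A suitable proof of the first law remains valid when $\CV$ is
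replaced by $v$, and it then gives
\[
\CV\Big(\lim_{n\to\infty}S_n/n=b\Big)=1\qquad\text{for every } b\in[\lmu,\umu],
\]
which contains both of them. Since $v$ is not sub-additive, such a proof must
avoid summing the capacities of bad events. We therefore estimate a single
event, that the centred sums ever cross a boundary of order $o(n)$.

The ingredients are classical, and we prove the forms we need. Lemma
\ref{step} is the one-step estimate behind moment inequalities of von
Bahr--Esseen type \cite{vBE}; Zhang \cite{Z16} uses such estimates for both
upper and lower expectations. Its case (c) is a form of Blackwell's
approachability condition \cite{Bla}: on either side of $b$, some admissible
mean points back towards $b$. Lemma \ref{max} is an inequality of
H\'ajek--R\'enyi--Chow type \cite{HR,Chow}, proved by Ville's stopping argument
\cite{Ville}. That supermartingale arguments give strong laws without an
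additive probability is a theme of Shafer and Vovk \cite{SV}, and other maximal
inequalities for both $\CV$ and $v$ are in Zhang \cite[Lemma 3.1]{ZLIL2}. Our
contribution is the common short route to the three laws.

\section{Notation and lemmas}

Let $\CL$ be a vector space of random variables on a measurable space
$(\Omega,\mathcal F)$, containing the indicator $I_A$ of every
$A\in\mathcal F$.

\begin{definition}\label{sub}
A \emph{sub-linear expectation} is a map $\CE:\CL\to\CR$ which is monotone,
sub-additive and positively homogeneous, and satisfies $\CE[c]=c$ for constants
$c$. Its conjugate and its two capacities are
\[
\Ce[\xi]:=-\CE[-\xi],\qquad \CV(A):=\CE[I_A],\qquad
v(A):=\Ce[I_A]=1-\CV(A^c).
\]
\end{definition}

Throughout, $(G,W)$ denotes either $(\CE,\CV)$ or $(\Ce,v)$. In both cases $G$
is monotone and positively homogeneous, and
\begin{equation}\label{mixed}
G[\xi+\eta]\le G[\xi]+\CE[\eta].
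\end{equation}
For $G=\Ce$ this is a rearrangement of
$\CE[-\xi]\le\CE[-\xi-\eta]+\CE[\eta]$.

We call $W$ \emph{lower continuous} if $W(A_n)\to W(A)$ whenever
$A_n\uparrow A$, and \emph{upper continuous} if this holds whenever
$A_n\downarrow A$. Taking complements shows that $\CV$ is upper continuous
exactly when $v$ is lower continuous. In the setting \eqref{priors} of
\cite{Chen,CWL}, $\CV$ is automatically lower continuous, because two suprema
can be interchanged.

\begin{definition}
A sequence $\{X_i\}_{i=1}^\infty$ is \emph{IID} if
$\CE[\psi(X_n)]=\CE[\psi(X_1)]$ and
\[
\CE[\varphi(X_1,\dots,X_n)]
=\CE\Big[\CE[\varphi(x,X_n)]\big|_{x=(X_1,\dots,X_{n-1})}\Big]
\]
for all $n\ge2$ and all Borel functions $\psi,\varphi$ for which the variables
involved lie in $\CL$.
\end{definition}

Changing the signs of $\psi$ and $\varphi$ gives the same identities for $\Ce$.
Hence, for both choices of $G$,
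\begin{equation}\label{iid}
G[\varphi(X_1,\dots,X_n)]
=G\Big[G[\varphi(x,X_1)]\big|_{x=(X_1,\dots,X_{n-1})}\Big].
\end{equation}

From now on $\{X_i\}$ is IID and $\CE[|X_1|^p]<\infty$, where $p:=1+\alpha$ and
$\alpha\in(0,1]$. We write $\umu:=\CE[X_1]$, $\lmu:=\Ce[X_1]$ and
$S_n:=X_1+\dots+X_n$, with $S_0:=0$. As in \cite{Chen}, $\CL$ is understood to
be large enough for the expectations that occur. Here it need only contain the
bounded Borel functions of finitely many $X_i$ and the Borel functions of $X_1$
bounded by a multiple of $1+|X_1|^p$.

We consider three choices of the pair $(G,W)$, a function $f$ and a centre $b$:
\[
\begin{array}{llll}
\text{(a)}\quad &(G,W)=(\CE,\CV),\quad & f(s)=(s^+)^p,\quad & b=\umu;\\[2pt]
\text{(b)} &(G,W)=(\CE,\CV), & f(s)=(s^-)^p, & b=\lmu;\\[2pt]
\text{(c)} &(G,W)=(\Ce,v), & f(s)=|s|^p, & b\in[\lmu,\umu].
\end{array}
\]
In each case put $T_n:=S_n-nb$ and $K:=2\,\CE[|X_1-b|^p]<\infty$.

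\begin{lemma}\label{step}
In each of the three cases, $G[f(s+X_1-b)]\le f(s)+K$ for all $s\in\CR$.
\end{lemma}

\begin{proof}
Since $|x^\alpha-y^\alpha|\le|x-y|^\alpha$ for $x,y\ge0$, we have
$|f'(s+t)-f'(s)|\le2p|t|^\alpha$. Integrating in $t$ gives
$f(s+y)\le f(s)+f'(s)y+2|y|^p$ for all real $y$. So, by \eqref{mixed}, with
$c:=f'(s)$,
\[
G[f(s+X_1-b)]\le G[c(X_1-b)]+f(s)+K .
\]
By positive homogeneity, $G[c(X_1-b)]$ is the larger of the two numbers
$c(\lmu-b)$ and $c(\umu-b)$ if $G=\CE$, and the smaller if $G=\Ce$. The larger
is $0$ in case (a), where $c\ge0$, and in case (b), where $c\le0$. In case (c)
the smaller is at most $0$, because $\lmu-b\le0\le\umu-b$.
\end{proof}

\begin{lemma}\label{max}
Let $0<a_1\le a_2\le\cdots$ and
$A_n:=\{f(T_k)>a_k\text{ for some }1\le k\le n\}$. In each of the three cases,
\[
W(A_n)\le K\sum_{k=1}^n\frac1{a_k}.
\]
\end{lemma}

\begin{proof}
Put $A_0:=\varnothing$, $a_0:=a_1$ and
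$Z_n:=I_{A_n}+I_{A_n^c}\,f(T_n)/a_n$. Then $Z_0=0$, and for $n\ge1$,
\[
Z_n=I_{A_{n-1}}+I_{A_{n-1}^c}\min\{1,\;f(T_{n-1}+X_n-b)/a_n\}.
\]
By Lemma \ref{step}, the Lipschitz function
$h_n(s):=G[\min\{1,f(s+X_1-b)/a_n\}]$ satisfies
\[
h_n(s)\le (f(s)+K)/a_n\le f(s)/a_{n-1}+K/a_n .
\]
Both $A_{n-1}$ and $T_{n-1}$ are determined by $X_1,\dots,X_{n-1}$, so
\eqref{iid} and \eqref{mixed} give
\[
G[Z_n]=G\big[I_{A_{n-1}}+I_{A_{n-1}^c}\,h_n(T_{n-1})\big]
\le G[Z_{n-1}]+K/a_n .
\]
Sum these inequalities and use $I_{A_n}\le Z_n$.
\end{proof}

\section{Main result}

We can now prove \cite[Theorem 3.1]{Chen}.

\begin{theorem}\label{main}
Let $\{X_i\}_{i=1}^\infty$ be IID under a sub-linear expectation $\CE$, with
$\CE[|X_1|^{1+\alpha}]<\infty$ for some $\alpha\in(0,1]$. If $\CV$ is lower
continuous, as it always is in the setting \eqref{priors}, then
\begin{itemize}
\item[\rm(I)]
$\displaystyle\CV\Big(\big\{\liminf_{n\to\infty}S_n/n<\lmu\big\}\cup
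\big\{\limsup_{n\to\infty}S_n/n>\umu\big\}\Big)=0$; equivalently,
\[
v\Big(\lmu\le\liminf_{n\to\infty}S_n/n\le\limsup_{n\to\infty}S_n/n\le\umu\Big)=1 .
\]
\end{itemize}
If $\CV$ is upper continuous, then
\begin{equation}\label{limit}
\CV\Big(\lim_{n\to\infty}S_n/n=b\Big)=1\qquad\text{for every }b\in[\lmu,\umu],
\end{equation}
and in particular
\begin{itemize}
\item[\rm(II)]
$\displaystyle\CV\Big(\limsup_{n\to\infty}S_n/n=\umu\Big)=1$ and
$\displaystyle\CV\Big(\liminf_{n\to\infty}S_n/n=\lmu\Big)=1$;
\item[\rm(III)]
$\CV\big(b\text{ is a cluster point of }\{S_n/n\}\big)=1$ for every
$b\in[\lmu,\umu]$.
\end{itemize}
\end{theorem}

\begin{proof}
Take any of the cases (a)--(c) and suppose that $W$ is lower continuous. We
claim that
\[
W(B)=0,\qquad\text{where }B:=\{f(S_n/n-b)\text{ does not tend to }0\}.
\]
Fix $q\in(1,p)$ and $L>0$, and apply Lemma \ref{max} with $a_n=Ln^q$. Outside
the increasing union $\bigcup_nA_n$ we have
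$f(S_n/n-b)=f(T_n)/n^p\le Ln^{q-p}\to0$. Therefore
\[
W(B)\le W\Big(\bigcup_{n}A_n\Big)=\lim_{n\to\infty}W(A_n)
\le\frac KL\sum_{k=1}^\infty k^{-q},
\]
and the claim follows on letting $L\to\infty$.

In cases (a) and (b) the claim reads $\CV(\limsup_n S_n/n>\umu)=0$ and
$\CV(\liminf_n S_n/n<\lmu)=0$. Since $\CV$ is sub-additive, this proves (I).

If $\CV$ is upper continuous, then $v$ is lower continuous, and case (c) gives
$v(S_n/n\not\to b)=0$. This is \eqref{limit}. It implies (III), and with
$b=\umu$ and $b=\lmu$ it implies (II).
\end{proof}

We close with two comments on the continuity assumptions. The proof above does
not depend on them.

\begin{remark}
Lower continuity is not written in the statement of \cite[Theorem 3.1]{Chen}. It
comes with the setting \eqref{priors} of the result quoted there for (I), and
Definition \ref{sub} alone would not suffice. Indeed, on $\{0,1\}^{\mathbb N}$
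let $P_k$ make the first $k$ coordinates independent fair coin tosses and all
later ones equal to $1$. Put $\CE[\xi]:=\limsup_kE_{P_k}[\xi]$ for bounded
measurable $\xi$. This sub-linear expectation agrees with fair coin tossing on
functions of finitely many coordinates. So the coordinates are IID with
$\lmu=\umu=1/2$, and yet $\CV(S_n/n\to1)=1$.

One may assume instead that $\CV$ is countably sub-additive, or merely that it
satisfies the first Borel--Cantelli lemma. In cases (a) and (b), Lemma
\ref{max} with a constant boundary shows that
$D_j:=\{\max_{k\le2^j}f(T_k)>2^{jq}\}$ has $\CV(D_j)\le K2^{j(1-q)}$. These
bounds are summable and $B\subset\limsup_jD_j$, so (I) follows again.
\end{remark}

\begin{remark}
Zhang \cite[Proposition 4.1]{ZLIL1} showed that continuity along all events is
very restrictive in the presence of an IID sequence. This is visible in
\eqref{limit}. If $\lmu<\umu$, the events
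$\{\lmu<\limsup_nS_n/n<\lmu+1/m\}$ would all have $\CV$-capacity one while
decreasing to $\varnothing$. Thus upper continuity forces $\lmu=\umu$.

Our proof makes no use of this degeneracy. It applies upper continuity only to
the sets $A_n^c$, which are closed if $\Omega$ is Polish and the $X_i$ are
continuous. If moreover \eqref{priors} holds with $\CP$ weakly compact, then
$\CV$ is continuous along every decreasing sequence of closed sets $F_n$. To
see this, note that for $c<\lim_n\CV(F_n)$ the sets
$\{P\in\CP:P(F_n)\ge c\}$ are nested, nonempty and compact, so they have a
common point. Hence the same proof gives \eqref{limit}, (II) and (III) for such
models, which allow $\lmu<\umu$; compare \cite{Song,Z21}.
\end{remark}

\end{document}
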